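\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Philosophy}[Theorem]{Philosophy}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ms}{\mathscr}
\newcommand{\ol}{\overline}
\newcommand{\B}{\mathrm{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\title{Stacky Murphy's Law via a triple cover}
\author{Claude}
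\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bragg and Lieblich that every Deligne--Mumford gerbe over a finitely generated extension of an arbitrary ground field is a residual gerbe of the stack of curves, and of the stack of canonically polarized varieties of any given dimension. The required curve is a single triple cover $z^3-z^2=f$ of a curve defined over the prime field. The corresponding assertion for principally polarized abelian varieties is false as stated, because of the automorphism $-1$. We prove that it holds once this automorphism is divided out.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A complex elliptic curve which is isomorphic to its conjugate has real $j$-invariant, and therefore has a real equation. Shimura \cite{Shimura} found curves of genus $2$ which are isomorphic to their conjugates and have no real equation. For a general curve in his family, the linear and antilinear automorphisms together form a cyclic group of order $4$, so none of the antilinear ones is an involution. The situation is summarized by the gerbe
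\begin{equation}\label{eq:shimura}
[\Spec\mathbf{C}/(\bZ/4)]
\end{equation}
over $\mathbf{R}$, which has no real point. It is the residual gerbe of the moduli stack $\ms M_2$ over $\mathbf{R}$ at the point given by the curve.

Obstructions of this kind were studied cohomologically by D\`ebes and Emsalem \cite{DE}, and in terms of residual gerbes by Bresciani and Vistoli \cite{BV}. Couveignes and Hallouin \cite{CH} showed that, in characteristic zero, the descent obstruction of any cover of curves can be transferred to a smooth curve. Bragg \cite{Bragg} realized every finite \'etale group scheme as the automorphism group scheme of a curve. Bragg and Lieblich \cite{BL} then proved that every Deligne--Mumford gerbe comes from a curve. In this paper we give a much shorter proof of their theorem.

\subsection*{Notational conventions}
As in \cite{BL}, Deligne--Mumford stacks are taken to have quasi-compact and separated diagonal. A Deligne--Mumford gerbe over a field therefore has finite \'etale inertia. Curves are smooth, proper and geometrically integral, and $g_C$ denotes the genus of $C$. A rational function $f$ on a curve is \emph{separating} if $df\neq0$. In that case it is \'etale over all but finitely many points of $\bP^1$. We write $p\geqslant0$ for the characteristic, and ``prime to $p$'' is no condition when $p=0$.

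\subsection{Statement of the main results}
Fix a field $K_0$.

\begin{Definition}[{\cite[\S1.1]{BL}}]
\emph{Stacky Murphy's Law} holds for a Deligne--Mumford stack $\ms M$ over $K_0$ if the residual gerbes of $\ms M$ include, up to $K_0$-isomorphism, all Deligne--Mumford gerbes over all finitely generated extensions of $K_0$.
\end{Definition}

Let $\ms A_\bullet=\bigsqcup_g\ms A_g$ be the stack of principally polarized abelian varieties over $K_0$. For $g\geqslant1$, let $\ms A_g^{\pm}$ be the rigidification of $\ms A_g$ along $\{\pm1\}$. It has the same geometric points as $\ms A_g$, but their automorphism groups are divided by $\{\pm1\}$ (see \S\ref{ssec:ppav}).

\begin{Theorem}\label{thm:main}
Over any field $K_0$, Stacky Murphy's Law holds for
\begin{enumerate}
\item the stack of curves $\ms M_\bullet=\ms M_{0,3}\sqcup\ms M_{1,1}\sqcup\bigsqcup_{g\geqslant2}\ms M_g$;
\item the stack $\ms A_\bullet^\pm=\bigsqcup_{g\geqslant1}\ms A_g^\pm$;
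\item for each $d\geqslant1$, the stack $\ms M^d_\omega$ of smooth projective $d$-folds whose canonical bundle is ample and whose automorphism group scheme is reduced.
\end{enumerate}
Moreover, if $\ms G$ is a Deligne--Mumford gerbe over a finitely generated extension of $K_0$, then $\ms G\times\B(\bZ/2)$ is a residual gerbe of $\ms A_\bullet$. In the statements about curves and abelian varieties, $g$ can be taken arbitrarily large.
\end{Theorem}

Parts (1) and (3) are exactly parts (1) and (3) of the main theorem of \cite{BL}. Part (2) is asserted there for $\ms A_\bullet$ itself. We do not prove that assertion, because it is false.

\begin{Proposition}\label{prop:false}
Stacky Murphy's Law fails for $\ms A_\bullet$ over every field.
\end{Proposition}

\begin{proof}
If $\B(\bZ/3)$ were a residual gerbe, then some principally polarized abelian variety over an algebraically closed field would have automorphism group $\bZ/3$. In dimension $0$ the automorphism group is trivial. In positive dimension it contains the inversion $-1$, which has order $2$ in every characteristic.
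\end{proof}

\begin{Remark}
The argument of \cite[\S5.3]{BL} treats the Torelli morphism as an immersion of stacks on the non-hyperelliptic locus. On that locus, however, it is not surjective on automorphism groups; see \cite[\S2]{FS}. The intended conclusion about fields of definition is unaffected, since $\ms G\times\B(\bZ/2)$ has the same residue field and the same splitting fields as $\ms G$. We do not determine all the residual gerbes of $\ms A_\bullet$.
\end{Remark}

\begin{Philosophy}
Like \eqref{eq:shimura}, any Deligne--Mumford gerbe over a field $K$ has the form $[\Spec L/E]$ for an ordinary finite group $E$. A curve $Y$ over the prime field with an action of $E$ is therefore already a curve over the gerbe. It has too many automorphisms and carries no information about $K$. We cure both defects by marking a large finite set $D$ of points of $Y$. We then pass to the cover $z^3-z^2=f$, where $f$ is an invariant function with polar divisor $D$. This curve remembers the pair $(Y,D)$ and has no new automorphisms. Because $Y$ is constant, inseparability in $K/K_0$ can be handled by differentiating one polynomial.
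\end{Philosophy}

\subsection{Relation to earlier work}
The proof in \cite{BL} constructs complete intersections over a gerbe by Bertini theorems. It refines them by a tower of fiber products involving a curve already known to have no automorphisms, controls the intermediate covers in this tower, and descends the tower along arbitrary field extensions. None of these steps is needed here, and we use no result of \cite{BL} or \cite{Bragg}. The longer construction does give additional information, which we do not pursue: its curves have a free action of their automorphism group, and the quotient has no automorphisms.

Several of our ideas are borrowed. The use of the Castelnuovo--Severi inequality to make a cover canonical is due to Madden and Valentini \cite{MV}, and also underlies \cite{St84,Bragg,BL}. Poonen \cite{Poonen} used triple covers of the line to construct curves without automorphisms. Deck transformations of covers of prime degree are excluded by means of ramification indices in \cite{Bragg,BL}. From \cite{BL} we take the idea of storing generators of $K$ in a map to $\bP^1$ (or, for finite $K$, in a closed point), as well as the passage from curves to Jacobians and to products. The polynomial with symmetric Galois group in Lemma \ref{lem:Y} is of a classical type; compare \cite[Chapter 4]{SerreGalois}.

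\subsection{Organization of this paper}
In \S\ref{sec:gerbes} we give a criterion for a morphism from a gerbe to be the inclusion of a residual gerbe. In \S\ref{sec:curves} we construct a curve which meets the criterion. In \S\ref{sec:proofs} we deduce Theorem \ref{thm:main}.

\section{Gerbes over a field and residual gerbes}\label{sec:gerbes}

For the rest of the paper, $K/K_0$ is a finitely generated field extension and $\ms G$ is a Deligne--Mumford gerbe over $K$.

\subsection{Gerbes as quotients}
The following description is standard.

\begin{Lemma}\label{lem:quotient}
There are a finite Galois extension $L/K$ and a finite group $E$ acting on $\Spec L$, not necessarily faithfully, such that $L^E=K$ and $\ms G\cong[\Spec L/E]$.
\end{Lemma}

\begin{proof}
Choose a point $\Spec K'\to\ms G$ with $K'/K$ finite and separable. It factors as $\Spec K'\to\ms G_{K'}\to\ms G$, and the first map is a torsor under the automorphism group scheme of the point. Hence $\Spec K'\to\ms G$ is a connected finite \'etale cover. Its Galois closure is connected and finite \'etale over $\Spec K'$, so it is the spectrum of a field $L$. If $E$ is the Galois group of the cover $\Spec L\to\ms G$, then $\ms G=[\Spec L/E]$ and $L^E=\HH^0(\ms G,\ms O)=K$.
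\end{proof}

\begin{Notation}
Fix such a presentation and an algebraic closure $\ol K$ of $L$. A bar will denote base change to $\ol K$. Put
\[
G=\ker\bigl(E\to\Gal(L/K)\bigr).
\]
This is the automorphism group of the point $\Spec\ol K\to\Spec L\to\ms G$.
\end{Notation}

For a stack $\ms M$ over $K_0$, a $K_0$-morphism $\ms G\to\ms M$ amounts to an \emph{equivariant object} of $\ms M(L)$, meaning an object $V$ with an action of $E$ covering the action on $\Spec L$.

\subsection{Recognizing a residual gerbe}
Let $\ms M$ be a Deligne--Mumford stack over $K_0$ and let $x$ be a point of $\ms M$. We recall the existence of its residual gerbe \cite[Theorem B.2]{Rydh}. There is a monomorphism $\ms G(x)\hookrightarrow\ms M$ with image $\{x\}$, whose source is a gerbe over a field $k(x)$, and through which every field-valued point representing $x$ factors. This gerbe is again Deligne--Mumford. So if two of its objects lie over the same $k(x)$-scheme $S$, their scheme of isomorphisms is finite, \'etale and surjective over $S$.

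Let $V\in\ms M(L)$. For $\sigma\in\Aut(\ol K/K_0)$, write $\ol V^{\sigma}$ for the base change of $\ol V$ along $\sigma$. For a $K_0$-derivation $\delta\colon L\to L$, write $V^\delta$ for the base change of $V$ along
\[
L\to L[\varepsilon],\qquad a\mapsto a+\varepsilon\delta(a)\qquad(\varepsilon^2=0).
\]
This is a first-order deformation of $V$. It is \emph{trivial} if the identity of $V$ lifts to an isomorphism between $V^\delta$ and the constant deformation $V^0$.

\begin{Proposition}\label{prop:criterion}
Let $V\in\ms M(L)$ be an equivariant object with the following properties.
\begin{enumerate}
\item[(R1)] The homomorphism $G\to\Aut(\ol V)$ is bijective.
\item[(R2)] If $\sigma\in\Aut(\ol K/K_0)$ and $\ol V^\sigma\cong\ol V$, then $\sigma$ fixes $K$ pointwise.
\item[(R3)] If $\delta$ is a $K_0$-derivation of $L$ and $V^\delta$ is trivial, then $\delta=0$.
\end{enumerate}
Then the morphism $\ms G\to\ms M$ defined by $V$ is an isomorphism onto a residual gerbe.
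\end{Proposition}

\begin{proof}
Let $x$ be the point represented by $V$. Since $V$ lies in the full substack $\ms G(x)$, the morphism factors through $\ms G(x)$. Taking global functions gives $K_0\subset k(x)\subset K$.

If $\sigma\in\Aut(\ol K/k(x))$, then $\ol V$ and $\ol V^\sigma$ are objects of $\ms G(x)$ over the same geometric point of $\Spec k(x)$, so they are isomorphic. By (R2), every such $\sigma$ fixes $K$. As $\ol K$ is algebraically closed, this means that $K/k(x)$ is algebraic and purely inseparable. It is finitely generated, hence finite.

Suppose that $K\neq k(x)$. Then $K$ has a nonzero $k(x)$-derivation, which extends to a derivation $\delta$ of the separable extension $L$. The objects $V^\delta$ and $V^0$ of $\ms G(x)$ lie over the same morphism $\Spec L[\varepsilon]\to\Spec k(x)$. Their scheme of isomorphisms is therefore \'etale over $L[\varepsilon]$, and the identity of $V$ lifts. This contradicts (R3).

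Thus $\ms G\to\ms G(x)$ is a morphism of gerbes over $K$. By (R1) it is an isomorphism on their finite \'etale inertia, so it is an isomorphism.
\end{proof}

\begin{Remark}\label{rem:derivation}
When $\ms M$ is a stack of varieties, (R3) follows from the condition
\begin{enumerate}
\item[(R3$'$)] no nonzero $K_0$-derivation of $L$ extends to a derivation of the sheaf $\ms O_V$.
\end{enumerate}
Indeed, compose a trivialization $V^0\to V^\delta$ with the projection $V^\delta\to V$. On structure sheaves this is a ring homomorphism $\ms O_V\to\ms O_V[\varepsilon]$ of the form $s\mapsto s+\varepsilon\,\partial s$, and $\partial$ is a derivation extending $\delta$.
\end{Remark}

\section{Triple covers over gerbes}\label{sec:curves}

This section is devoted to the following statement.

\begin{Theorem}\label{thm:curve}
There are equivariant curves $C$ over $L$ of arbitrarily large genus such that $\ol C$ is not hyperelliptic and $C$ satisfies \textup{(R1)}, \textup{(R2)} and \textup{(R3$'$)}.
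\end{Theorem}

\subsection{A constant curve with a group action}

\begin{Lemma}\label{lem:Y}
There are a curve $Y$ over $K_0$ of genus at least $2$, a faithful action of $E$ on $Y$ over $K_0$, and a separating function $t\in K_0(Y)$ which is invariant under all of $\Aut(\ol Y)$.
\end{Lemma}

\begin{proof}
We construct these over the prime field $F$, which is perfect, and then extend scalars. Let $F^a$ be an algebraic closure of $F$. Choose a prime $n>21$ with $n\neq p$ and $E\subset S_n$, and a monic irreducible polynomial $R\in F[T]$ of degree $n-2$. The polynomial
\[
T^2R(T)-s
\]
is irreducible and separable over $F^a(s)$. Over $F^a(\!(s)\!)$, Hensel's lemma factors it into $n-2$ linear factors and an Eisenstein quadratic. So its Galois group over $F^a(s)$ is transitive of prime degree and contains a transposition, and hence equals $S_n$. Its splitting field over $F(s)$ is therefore the function field of a geometrically integral curve $Y$ with a faithful action of $S_n$.

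Choose $\ell\in\{5,7\}$ with $\ell\neq p$. The subgroup $(\bZ/\ell)^3\subset S_n$ cannot act faithfully on a curve of genus $0$ or $1$ over $F^a$. Indeed, in $\mathrm{PGL}_2$ the centralizer of an element of order $\ell$ is a one-dimensional torus, while in genus $1$ an automorphism of order $\ell$ is a translation by one of the $\ell^2$ points of $\ell$-torsion. Hence $g_Y\geqslant2$.

It follows that the automorphism group scheme of $Y$ is finite \'etale over $F$. The quotient by this group scheme is a curve, and the quotient map is separable. Let $t$ be the pullback of any separating function on the quotient.
\end{proof}

\begin{Notation}
Fix $Y$ and $t$, and let $\Gamma=\Aut(\ol Y)$. This is a finite group containing $G$. Let $E$ act diagonally on $Y_L=Y\times_{K_0}\Spec L$ and put $X=Y_L/E$. By Galois descent, $X$ is a curve over $K$ with $\ol X=\ol Y/G$. We regard the elements of $K(X)=L(Y)^E$, which include $t$, as functions on $\ol Y$. Finally, let
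\[
\varphi\colon\bP^1_K\to\bP^1_K,\qquad\varphi(z)=z^3-z^2.
\]
In every characteristic $\varphi$ is separable, and $0$ is one of its branch points.
\end{Notation}

\subsection{A function whose poles remember the gerbe}

\begin{Proposition}\label{prop:f}
For every integer $N$ there is a function $f\in K(X)$, with set of poles $D\subset Y(\ol K)$, such that the following hold.
\begin{enumerate}
\item[(a)] On $\ol Y$, all poles of $f$ are simple, $|D|\geqslant N$, and $f$ has a simple zero. If $K$ is infinite, then $f\colon\ol Y\to\bP^1$ is \'etale over every branch point of $\varphi$.
\item[(b)] If $\gamma\in\Gamma$ and $\gamma D=D$, then $\gamma\in G$.
\item[(c)] The function $t$ has no pole in $D$, and the coefficients of
\[
h(T)=\prod_{c\in t(D)}(T-c)
\]
lie in $K$ and generate $K$ as a field over $K_0$. Here $t(D)$ is a set, so $h$ has simple roots.
\end{enumerate}
\end{Proposition}

\begin{proof}[Proof when $K$ is infinite]
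The extension $K(X)/K(t)$ is finite and separable, so it has a primitive element $u$. Replacing $u$ by $u+t$ if necessary, we may assume that $u$ is separating on $\ol Y$. Since $\ol K(t,u)=\ol K(Y)^G$, we have $u\circ\gamma\neq u$ for each $\gamma\in\Gamma\setminus G$. The maps $u\circ\gamma$ and $u$ then agree at only finitely many points. We can therefore choose $a\in K$ such that $u\colon\ol Y\to\bP^1$ is \'etale over $a$, the fiber $D_0=u^{-1}(a)$ contains no pole of $t$, and
\begin{equation}\label{eq:asymmetric}
\gamma D_0\cap D_0=\emptyset\qquad\text{for all }\gamma\in\Gamma\setminus G.
\end{equation}
The fiber of $u\colon X\to\bP^1_K$ over $a$ is \'etale over $K$. Hence $t(D_0)$ is a Galois-stable set of elements separable over $K$, and $h_0=\prod_{c\in t(D_0)}(T-c)$ lies in $K[T]$.

Write $K=K_0(\lambda_1,\dots,\lambda_r)$ and choose $m>\max(r,N)$ prime to $p$. Solving a triangular linear system, we find a monic $h_1\in K[T]$ of degree $m$ such that the $r$ coefficients of $h_0h_1$ following the leading one are $\lambda_1,\dots,\lambda_r$. As $m>r$, this condition does not involve the constant term of $h_1$. The function $h_1(t)$ is separating, so we can choose the constant term so that the zeros of $h_1(t)$ on $\ol Y$ are simple and lie outside $D_0$. Let $D_1$ be the set of these zeros. It is a union of fibers of $t$, so it is $\Gamma$-stable and $t(D_1)$ is disjoint from $t(D_0)$. The roots of $h_1$ are simple and form the set $t(D_1)$.

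For $b\in K$, put
\[
f=\frac1{u-a}+\frac1{h_1(t)}+b.
\]
The poles of $f$ are simple and form the set $D=D_0\sqcup D_1$, which has more than $N$ elements. We have $h=h_0h_1$, which gives (c). An element of $\Gamma$ preserving $D$ preserves the nonempty set $D_0$, so \eqref{eq:asymmetric} gives (b). Finally, $f$ is \'etale over $\infty$, and in particular separating. For all but finitely many $b$ it is thus \'etale over all the branch points of $\varphi$, including $0$. This gives (a).
\end{proof}

\begin{proof}[Proof when $K$ is finite]
Let $K=\bF_q$. Fix a closed point $P_0\in X$ over which $Y_L\to X$ is \'etale, and let $m\geqslant N$ be a sufficiently large integer. The Hasse--Weil bound \cite[Theorem 5.2.3]{St} gives $|X(\bF_{q^m})|\geqslant q^m+1-2g_Xq^{m/2}$. On the other hand, at most $2q^{m/2}$ elements of $\bF_{q^m}$ lie in a proper subfield, and the fibers of $t$ have bounded size. So there is a point $x\in X(\bF_{q^m})$ with $t(x)\neq\infty$ and
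\[
\bF_p(t(x))=\bF_{q^m}.
\]
The underlying closed point $P$ has degree $m$, and $t$ takes distinct values at its $m$ geometric points. These values have degree $m$ over $K$, so for large $m$ they are not branch points of $t\colon\ol Y\to\bP^1$. In particular $\ol Y\to\ol X$ is \'etale over $P$.

For large $m$, the Riemann--Roch theorem provides a function
\[
f\in\HH^0(X,\ms O(P-P_0))\setminus\HH^0(X,\ms O(P-2P_0)).
\]
It has a simple zero at $P_0$. So it is nonconstant, and its polar divisor must be $P$. Thus $D$ is the preimage of $P$ in $\ol Y$, and (a) holds.

The polynomial $h$ is the minimal polynomial of $t(x)$ over $K$. Let $K'\subset K$ be the field generated by its coefficients. Then $\bF_{q^m}=K'(t(x))$ has degree at most $m$ over $K'$. Hence $K'=K$, which gives (c).

For (b), suppose that $\gamma D=D$ and let $y\in D$. The points $y$ and $\gamma y$ lie over $P$ and have the same image under $t$, so they have the same image in $\ol X=\ol Y/G$. After multiplying $\gamma$ by an element of $G$, we may assume that $\gamma y=y$. Then $\gamma$ also fixes the local parameter $t-t(y)$ at $y$, so it is the identity.
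\end{proof}

\subsection{The triple cover}
Fix $N\geqslant6g_Y+4$, and let $f$, $D$ and $h$ be as in Proposition \ref{prop:f}. Let $C'$ be the fiber product of $f\colon Y_L\to\bP^1_K$ and $\varphi$. It is the finite flat cover of $Y_L$ with equation
\begin{equation}\label{eq:cover}
z^3-z^2=f.
\end{equation}
Let $C$ be its normalization. Since $f$ is $E$-invariant, the action of $E$ on $Y_L$ lifts to an action on $C$ which fixes $z$. Write $\pi\colon\ol C\to\ol Y$ for the projection.

\begin{Lemma}\label{lem:cover}
The scheme $C$ is a curve over $L$ with $g_C>N$. The map $\pi$ has degree $3$, is totally ramified exactly over $D$, and has no nontrivial deck transformation.
\end{Lemma}

\begin{proof}
A solution $z\in\ol K(Y)$ of \eqref{eq:cover} would satisfy $3\ord_y z=-1$ for $y\in D$. So the cubic is irreducible over $\ol K(Y)$, and $C$ is geometrically integral. If $K$ is finite, then $L$ is perfect, so $C$ is smooth. If $K$ is infinite, then by (a) one of the two projections of $C'$ is \'etale at any given point, so $C'=C$ is smooth. The map $\pi$ is separable of degree $3$, because $\varphi$ is.

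Write $e_Q$ for the ramification index of $\pi$ at $Q$. If $\pi(Q)\in D$, then $3\ord_Qz=-e_Q$, so $e_Q=3$. If $y\notin D$, then $T^3-T^2-f(y)$ is not of the form $(T-c)^3$, as this would require both $3c=1$ and $3c^2=0$. Hence $\ol{C'}$, and therefore $\ol C$, has at least two points over $y$.

Over a simple zero of $f$ there is a point $Q$ with $z(Q)=0$. There $2\ord_Qz=e_Q$, so $e_Q=2$. A triple cover with a nontrivial deck transformation is Galois, and its ramification indices are $1$ or $3$. So $\pi$ has no such transformation.

Finally, the Riemann--Hurwitz formula gives $2g_C-2\geqslant3(2g_Y-2)+2|D|$, so $g_C>N$.
\end{proof}

We will use the Castelnuovo--Severi inequality \cite[Theorem 3.11.3]{St}. It says that if $W\to W_1$ and $W\to W_2$ are finite morphisms of curves over an algebraically closed field, of degrees $d_1$ and $d_2$, and the function fields of $W_1$ and $W_2$ together generate that of $W$, then
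\[
g_W\leqslant d_1g_{W_1}+d_2g_{W_2}+(d_1-1)(d_2-1).
\]

\begin{Lemma}\label{lem:unique}
The curve $\ol C$ is not hyperelliptic, and every morphism $\pi'\colon\ol C\to\ol Y$ of degree $3$ equals $\gamma\circ\pi$ for some $\gamma\in\Gamma$.
\end{Lemma}

\begin{proof}
No field lies strictly between $\pi^*\ol K(Y)$ and $\ol K(C)$, because the degree is prime. If the subfields $\pi^*\ol K(Y)$ and $\pi'^*\ol K(Y)$ were different, they would therefore generate $\ol K(C)$. This would give $g_C\leqslant6g_Y+4\leqslant N$, contrary to Lemma \ref{lem:cover}. So they are equal, and $\pi'=\gamma\circ\pi$. In the same way, a map $\ol C\to\bP^1$ of degree $2$ would give $g_C\leqslant3g_Y+2$.
\end{proof}

\subsection{Automorphisms and the field of moduli}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
It remains to check the three conditions for $C$.

Let $\sigma\in\Aut(\ol K/K_0)$ and let $\alpha\colon\ol C\to\ol C^\sigma$ be an isomorphism. Since $Y$ is defined over $K_0$, the conjugate $\pi^\sigma\colon\ol C^\sigma\to\ol Y$ is again a triple cover of $\ol Y$. It is totally ramified exactly over $\sigma(D)$. By Lemma \ref{lem:unique}, $\pi^\sigma\circ\alpha=\gamma\circ\pi$ for some $\gamma\in\Gamma$. Comparing the points of total ramification gives
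\begin{equation}\label{eq:key}
\sigma(D)=\gamma D.
\end{equation}

\emph{Condition \textup{(R1)}.} Take $\sigma=1$. By \eqref{eq:key} and (b), we have $\gamma\in G$, so $\gamma$ acts on $\ol C$. Then $\gamma^{-1}\circ\alpha$ is a deck transformation of $\pi$, and hence is the identity. Thus $G\to\Aut(\ol C)$ is surjective. It is injective because $G$ acts faithfully on $\ol Y$.

\emph{Condition \textup{(R2)}.} The function $t$ is $\Gamma$-invariant and defined over $K_0$. Applying it to \eqref{eq:key} gives $\sigma(t(D))=t(D)$. So $\sigma$ fixes the coefficients of $h$, and by (c) it fixes $K$.

\emph{Condition \textup{(R3$'$)}.} Let $\partial$ be a derivation of $\ms O_C$ extending a $K_0$-derivation $\delta$ of $L$. Let $\psi$ be the composite $C\to Y_L\to Y$. The restriction of $\partial$ to $\ms O_Y$ is a $K_0$-derivation $\ms O_Y\to\psi_*\ms O_C$, that is, a global section of $\psi^*\ms T_{Y/K_0}$. This line bundle on $C$ has degree $3(2-2g_Y)<0$, so the section is zero. In particular $\partial t=0$, and so
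\[
\partial\bigl(h(t)\bigr)=h^\delta(t),
\]
where $h^\delta$ is obtained by applying $\delta$ to the coefficients of $h$.

Let $Q$ be a closed point of $C$ at which $f$ has a pole. The function $f\cdot h(t)$ is regular at $Q$, because on $\ol Y$ the poles of $f$ are simple and $h(t)$ vanishes at them. By \eqref{eq:cover}, the function $w=1/z$ lies in $\mathfrak m_Q$, and $1/f=w^3/(1-w)$. Hence $h(t)\in\mathfrak m_Q^3$, and the Leibniz rule gives $h^\delta(t)\in\mathfrak m_Q$. As this holds for every such $Q$, the polynomial $h^\delta$ vanishes on all of $t(D)$. But $h$ is monic, so $\deg h^\delta<\deg h=|t(D)|$. Therefore $h^\delta=0$. By (c), $\delta$ vanishes on $K$, and hence on the finite separable extension $L$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

We now prove Theorem \ref{thm:main}. Let $C$ be a curve as in Theorem \ref{thm:curve}. Its genus $g$ may be taken as large as we please.

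\subsection{The stack of curves}
By Remark \ref{rem:derivation}, $C$ satisfies the hypotheses of Proposition \ref{prop:criterion}. So $\ms G$ is a residual gerbe of the open substack $\ms M_g\subset\ms M_\bullet$. This proves (1).\qed

\subsection{The stack of principally polarized abelian varieties}\label{ssec:ppav}
The constant group $\{\pm1\}$ is a closed central subgroup of the inertia of $\ms A_g$. The rigidification \cite[\S5.1]{ACV} is a Deligne--Mumford stack $\ms A_g^\pm$ with an \'etale surjection $\ms A_g\to\ms A_g^\pm$. For objects $J$ and $J'$ of $\ms A_g$ over a scheme, the scheme of isomorphisms between their images is the quotient of $\Isom(J,J')$ by the free action of $\{\pm1\}$. This quotient map is \'etale, so a first-order deformation in $\ms A_g$ is trivial if and only if its image in $\ms A_g^\pm$ is trivial.

We use two classical forms of the Torelli theorem. Let $W$ and $W'$ be non-hyperelliptic curves of genus $g\geqslant3$ over an algebraically closed field of any characteristic, and let $J(W)$ and $J(W')$ be their principally polarized Jacobians.
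\begin{enumerate}
\item[(T1)] The map $\{\pm1\}\times\Isom(W,W')\to\Isom(J(W),J(W'))$ given by $(e,\alpha)\mapsto e\,\alpha_*$ is bijective \cite{SerreTorelli}.
\item[(T2)] A first-order deformation of $W$ which induces the trivial deformation of $J(W)$ is trivial \cite[\S2]{OS}.
\end{enumerate}

Let $J$ be the principally polarized Jacobian of $C$, an equivariant object of $\ms A_g(L)$. By (T1), we have $\Aut(\ol J)=G\times\{\pm1\}$, and $\ol J^\sigma\cong\ol J$ implies $\ol C^\sigma\cong\ol C$. If $J^\delta$ is trivial, then by (T2) the class of $C^\delta$ in $\HH^1(C,\ms T_C)$ vanishes over $\ol K$. It therefore vanishes over $L$, and $\delta=0$.

It follows that the image of $J$ in $\ms A_g^\pm$ satisfies (R1)--(R3), and Proposition \ref{prop:criterion} gives (2). Now let $\{\pm1\}$ act trivially on $L$ and by inversion on $J$. Then $J\in\ms A_g(L)$ satisfies (R1)--(R3) for the gerbe
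\[
[\Spec L/(E\times\{\pm1\})]=\ms G\times\B(\bZ/2),
\]
which is therefore a residual gerbe of $\ms A_g$.\qed

\subsection{The stack of canonically polarized varieties}
We need the following well-known fact (compare \cite[\S5.4]{BL}).

\begin{Lemma}\label{lem:product}
Let $W_i$ and $W_i'$, for $1\leqslant i\leqslant d$, be curves of genus $g_i$ over an algebraically closed field, where $2\leqslant g_1<\dots<g_d$. Every isomorphism $\beta\colon\prod W_i\to\prod W_i'$ is a product of isomorphisms $W_i\to W_i'$.
\end{Lemma}

\begin{proof}
Each component $\beta_j\colon\prod W_i\to W_j'$ is nonconstant. So for some $i=i(j)$ it is a family of morphisms $W_i\to W_j'$ of positive degree, parametrized by the product of the other factors. Such a morphism $\theta$ has no nontrivial first-order deformation, since $\HH^0(W_i,\theta^*\ms T_{W_j'})=0$. The family is therefore constant, which means that $\beta_j$ factors through $W_{i(j)}$. Since $\beta$ is an isomorphism, $j\mapsto i(j)$ is a permutation and each map $W_{i(j)}\to W_j'$ is an isomorphism. Comparing genera gives $i(j)=j$.
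\end{proof}

Apply Theorem \ref{thm:curve} to the trivial gerbe $\Spec K_0$, with $L=K_0$ and $E=1$. We obtain curves $Z_2,\dots,Z_d$ over $K_0$ with trivial automorphism group schemes and with $g<g_{Z_2}<\dots<g_{Z_d}$. Put
\[
V=C\times_{K_0}Z_2\times_{K_0}\dots\times_{K_0}Z_d,
\]
with $E$ acting through the first factor. The canonical bundle of $V$ is ample. Its automorphism group scheme is \'etale, because $\HH^0(V,\ms T_{V/L})=0$. So $V$ is an equivariant object of $\ms M^d_\omega(L)$.

By Lemma \ref{lem:product}, we have $\Isom(\ol V,\ol V^\sigma)=\Isom(\ol C,\ol C^\sigma)$ for every $\sigma\in\Aut(\ol K/K_0)$. Hence $V$ satisfies (R1) and (R2). A derivation of $\ms O_V$ extending $\delta$ induces a derivation of $\mathrm{pr}_{1*}\ms O_V=\ms O_C$ extending $\delta$, so $V$ satisfies (R3$'$). Proposition \ref{prop:criterion} gives (3), and Theorem \ref{thm:main} is proved.\qed

\end{document}
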